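\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\set}{\mathcal S}
\newcommand{\B}{\mathrm B}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\cP}[1]{\textup{\textbf{P#1}}}
\newcommand{\cS}[1]{\textup{\textbf{S#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal bounds on chemical distances in percolation models with long-range correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
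\maketitle

\begin{abstract}
Drewitz, R\'ath and Sapozhnikov gave five conditions on a family of correlated percolation models on $\Z^d$ under which chemical distances in a box of radius $R$ are at most $CR$, except with probability $Ce^{-c(\log R)^{1+\Delta}}$. We show that ergodicity, monotonicity and continuity of the density are not needed for this, and that under the original conditions the constant $C$ can be replaced by the norm of the limit shape. Under two further conditions, which involve an exponent $\beta\in(0,1)$, we reduce the exceptional probability to $e^{-c(R\log R)^\beta}$. We show by examples that this rate is optimal under these conditions, including the logarithm.

The conditions hold with $\beta=1-2/d$ in the whole supercritical phase of the level sets of the Gaussian free field and of the vacant set of random interlacements. In particular, the bound $e^{-cR^{1-2/d}}$ proved by Peretz for the free field is not sharp.
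\end{abstract}

\bigskip

A random subset $\set$ of $\Z^d$ carries its own metric, the \emph{chemical distance} $\rho(x,y)$, which is the length of a shortest nearest neighbor path from $x$ to $y$ in $\set$. In a supercritical model one expects $\rho$ to be close to a norm on large scales. This paper is about the probability that it is larger than that.

For supercritical Bernoulli percolation, Antal and Pisztora \cite{AP} proved that $C|x|<\rho(0,x)<\infty$ is exponentially unlikely if $C$ is large. Garet and Marchand \cite{GM} replaced $C|x|$ by $(1+\eps)$ times the limiting norm. For random interlacements, \v Cern\'y and Popov \cite{CP} proved a stretched exponential bound. Drewitz, R\'ath and Sapozhnikov \cite{DRS} treated general families $\P^u$ of correlated models. Their main theorem states that ergodicity, monotonicity, sprinkled decoupling, local uniqueness and continuity of the density imply
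\begin{equation}\label{eq:DRS}
\P^u\big[\rho(x,y)>CR\text{ for some }x,y\in\set_R\cap\B(R)\big]\le Ce^{-c(\log R)^{1+\Delta}},
\end{equation}
where $\set_R$ is the union of the components of diameter at least $R$. Local uniqueness has since been established in the whole supercritical phase of the level sets of the Gaussian free field \cite{DGRS} and of the vacant set of random interlacements \cite{DGRST,GRS}, so \eqref{eq:DRS} holds there. For the free field, Peretz \cite{Pe} improved the right-hand side to $\exp(-cR^{1-2/d})$. This is the price of shifting the field in a box of volume $R$, which is the smallest volume that can hold a geodesic of length $R$. For the vacant set we know of no published improvement of \eqref{eq:DRS}.

We strengthen \eqref{eq:DRS} in three ways.
\begin{itemize}\itemsep0pt
\item Shift invariance, decoupling and local uniqueness suffice (Theorem~\ref{thm:general}).
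\item Under the conditions of \cite{DRS}, the bound $CR$ can be replaced by $\mu_u(x-y)+\eps R$, where $\mu_u$ is the norm of the limit shape (Theorem~\ref{thm:general}).
\item If atypical regions of total volume $V$ cost $e^{-cV^\beta}$, and a weak form of deletion tolerance holds, then the probability is at most $e^{-c(R\log R)^\beta}$ (Theorem~\ref{thm:rate}). No better rate follows from these conditions (Theorem~\ref{thm:optimal}).
\end{itemize}
For the free field and for the vacant set this gives the bound $\exp(-c(R\log R)^{1-2/d})$, with the sharp constant, for all $d\ge3$ and all supercritical levels (Theorem~\ref{thm:models}). We do not determine the true order of decay for these two models, see Remark~\ref{rem:open}.

\section{Model and results}\label{sec:results}

Let $d\ge2$ and $0\le a<b\le\infty$. Let $\P^u$, $u\in(a,b)$, be laws of a random set $\set\subseteq\Z^d$, which we view as a nearest neighbor graph. We write $|x|$ for the $\ell^\infty$-norm, $\B(x,r)$ for the closed $\ell^\infty$-ball in $\Z^d$, $\B(r)=\B(0,r)$, and $\tau_zA$ for the translate by $z$ of an event $A$. For $r\in[0,\infty]$, let $\set_r$ be the union of the components of $\set$ of $\ell^1$-diameter at least $r$. Put $\eta(u)=\P^u[0\in\set_\infty]$ and
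\begin{equation}\label{eq:q}
q_u(R)=1-\P^u\left[\begin{array}{c}\set_R\cap\B(R)\ne\emptyset,\text{ and any two vertices of }\set_{R/10}\cap\B(R)\\ \text{are connected in }\set\cap\B(2R)\end{array}\right].
\end{equation}
The conditions of \cite{DRS} are the following.
\begin{itemize}\itemsep1pt
\item[\cP1] Each $\P^u$ is invariant and ergodic under lattice shifts.
\item[\cP2] $\P^u$ is stochastically increasing in $u$.
\item[\cP3] There are $R_{\rm P}<\infty$, $\eps_{\rm P},\chi>0$, and a function $f_{\rm P}$ with $f_{\rm P}(L)\ge e^{(\log L)^{\eps_{\rm P}}}$ for large $L$, with the following property. Let $L\ge1$ and $R\ge R_{\rm P}$ be integers, $|x_1-x_2|\ge RL$ and $u\ge(1+R^{-\chi})\widehat u$. If $A_i$ is a decreasing and $A_i'$ an increasing event depending only on $\set\cap\B(x_i,10L)$, then
\[
\P^u[A_1\cap A_2]\le\P^{\widehat u}[A_1]\,\P^{\widehat u}[A_2]+e^{-f_{\rm P}(L)},\qquad
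\P^{\widehat u}[A_1'\cap A_2']\le\P^{u}[A_1']\,\P^{u}[A_2']+e^{-f_{\rm P}(L)}.
\]
\item[\cS1] For each $u$ there is $\Delta>0$ with $q_u(R)=O(e^{-(\log R)^{1+\Delta}})$.
\item[\cS2] $\eta$ is positive and continuous.
\end{itemize}
Under these conditions the shape theorem of \cite{DRS} provides norms $\mu_u$ on $\R^d$ such that $\P^u$-almost surely, for every $x\in\set_\infty$,
\begin{equation}\label{eq:shape}
\rho(x,y)/\mu_u(y-x)\to1\qquad\text{as }|y|\to\infty,\ y\in\set_\infty .
\end{equation}

Our first theorem needs only \cP3 and the following weakenings of \cP1 and \cS1.
\begin{itemize}\itemsep1pt
\item[\cP0] Each $\P^u$ is invariant under lattice shifts.
\item[\cS0] For each $u$, $\sum_kq_u(2^k)<\infty$.
\end{itemize}
For a norm $\mu$ on $\R^d$, consider the event
\[
\D_\mu(R,\eps)=\big\{\rho(x,y)>\mu(x-y)+\eps R\text{ for some }x,y\in\set_R\cap\B(R)\big\}.
\]

\begin{theorem}[Chemical distance]\label{thm:general}
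Assume \cP0, \cP3 and \cS0. Let $u\in(a,b)$ and $\gamma=\frac12\min(\eps_{\rm P},1)$. There is a norm $\mu$ such that for every $\eps>0$ there are $c>0$ and $C<\infty$ with
\begin{equation}\label{eq:general}
\P^u[\D_\mu(R,\eps)]\le CR^{d-1}q_u\big(\lfloor cR^{1/d}\rfloor\big)+\exp\big(-e^{(\log R)^\gamma}\big),\qquad R\ge C.
\end{equation}
If \cP1, \cS1 and \cS2 also hold, then one can take $\mu=\mu_u$.
\end{theorem}

\begin{remark}
Under \cS1, \eqref{eq:general} implies \eqref{eq:DRS}. The norm $\mu_u$ cannot be improved. Indeed, if $\mu(x)<\mu_u(x)$ for some $x$, then \eqref{eq:shape} gives $\P^u[\D_\mu(R,\eps)]\to1$ for small $\eps$.
\end{remark}

We turn to the rate of decay. Fix $\beta\in(0,1)$. A function is \emph{negligible} if it tends to zero faster than every negative power of its argument. The first new condition is a locally uniform version of local uniqueness. It implies \cS0.
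\begin{itemize}
\item[\cS3] For every compact $J\subset(a,b)$, the function $R\mapsto\sup_{v\in J}q_v(R)$ is negligible.
\end{itemize}
The second condition bounds the probability that a large volume looks unlike all the models with parameter near $u$.
\begin{itemize}
\item[\cP4] There is $\kappa\in(0,1/d)$ with the following property. Let $\delta>0$ and $[u-\delta,u+\delta]\subset(a,b)$. Let $A_L$, $L\ge1$, be events such that $A_L$ depends only on $\set\cap\B(L)$ and $L\mapsto\sup_{|v-u|\le\delta}\P^v[A_L]$ is negligible. Then for some $c>0$ and all large integers $V$, with $L=\lfloor V^\kappa\rfloor$,
\begin{equation}\label{eq:P4}
\P^u\big[\tau_zA_L\text{ occurs for at least }V\text{ vertices }z\in\B(V^2)\big]\le e^{-cV^\beta}.
\end{equation}
\end{itemize}
The third condition is deletion tolerance, but only on the boundary of $\set$ and at a random price. Both relaxations are used in the applications.
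\begin{itemize}
\item[\cP5] For each $u$, a set $\set$ with law $\P^u$ can be coupled with weights $w_x\ge1$, $x\in\Z^d$, as follows. We write $w(G)=\sum_{x\in G}w_x$.

(a) If $A\subseteq\Lambda$ are finite and $y\in A$ has a neighbor in $\Lambda\setminus A$, then almost surely
\[
\P\big[\set\cap\Lambda=A\setminus\{y\}\mid w\big]\ge e^{-w_y}\,\P\big[\set\cap\Lambda=A\mid w\big].
\]
(b) For each $\kappa'>0$ there are $c>0$ and $C_w<\infty$ such that for large $V$, with probability at least $1-e^{-cV^\beta}$, every $G\subseteq\B(V^2)$ with at most $V$ vertices and at most $V^{1-\kappa'}$ components satisfies $w(G)\le C_wV$.
\end{itemize}
Part (b) is automatic for constant weights.

\begin{theorem}[Rate of decay]\label{thm:rate}
Assume \cP0, \cP3, \cP4 and \cS3, and let $u\in(a,b)$. There is a norm $\mu$ such that for every $\eps>0$, some $c>0$ and all large $R$,
\begin{equation}\label{eq:rate1}
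\P^u[\D_\mu(R,\eps)]\le e^{-cR^\beta},
\end{equation}
and, if \cP5 holds as well,
\begin{equation}\label{eq:rate2}
\P^u[\D_\mu(R,\eps)]\le e^{-c(R\log R)^\beta}.
\end{equation}
If \cP1, \cS1 and \cS2 also hold, then one can take $\mu=\mu_u$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:optimal}
Let $d\ge2$ and $\beta\in(0,1)$. There is a family satisfying \cP1--\cP4 and \cS1--\cS3 such that for every $u$, every norm $\mu$ and every $\eps>0$, for some $C$ and all large $R$,
\[
\P^u[\D_\mu(R,\eps)]\ge e^{-CR^\beta}.
\]
There is a family satisfying \cP1--\cP5 and \cS1--\cS3 for which the same holds with the lower bound $e^{-C(R\log R)^\beta}$.
\end{theorem}

Taking $\beta$ small shows that the conditions of \cite{DRS} alone do not imply a stretched exponential bound with any given exponent.

\medskip

We now outline the proofs. For Theorem~\ref{thm:general} we build a dense network of nearly optimal paths. The existence of such a network is an increasing event, so we may build it at a parameter slightly below $u$. This parameter can be chosen so that ergodicity and continuity of the density are automatic. The construction adapts the renormalization of \cite{DRS}, in particular its idea of forcing uniqueness by one increasing and one decreasing density event.

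For \eqref{eq:rate1} we use this result at a mesoscopic scale and bound the total volume of the boxes where it fails. Peretz \cite{Pe} used such a bootstrap for the free field, building on \cite{Sz15}.

The logarithm in \eqref{eq:rate2} comes from following a growing chemical ball instead of a single geodesic. Under \cP5, a sphere of size $s$ gives the ball a chance of about $e^{-Cs}$ to stop growing. A ball that spends time $\eps R$ in bad boxes must therefore have spheres of size at least $c\log R$, and it occupies a volume of order $R\log R$. Surgery on small chemical spheres is also used for Bernoulli percolation in \cite{DN}.

Section~\ref{sec:applications} contains the applications. Section~\ref{sec:detours} contains a deterministic lemma, and Section~\ref{sec:renorm} the renormalization. Theorem~\ref{thm:general} is proved in Section~\ref{sec:proof1}. Thin spheres are studied in Section~\ref{sec:thin}. Theorems~\ref{thm:rate} and \ref{thm:optimal} are proved in Sections~\ref{sec:proof2} and \ref{sec:proof3}.

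The constants $c,C$ may change from line to line. They may depend on the model and on fixed parameters, but not on the scales $R$, $V$, $L$. The canonical basis of $\R^d$ is $e_1,\dots,e_d$.

\section{Applications}\label{sec:applications}

Let $d\ge3$. We write $P_x$ for the law of simple random walk $X$, $g$ for its Green function, $e_\Lambda$ for the equilibrium measure of a finite set $\Lambda$, $\capa(\Lambda)$ for its total mass, and $\bar e_\Lambda=e_\Lambda/\capa(\Lambda)$. We use the following standard facts, see \cite{LL}:
\begin{gather*}
g(x,y)=c_d|x-y|_2^{2-d}+O(|x-y|^{-d}),\qquad \sum_{y\in\Lambda}g(x,y)\le C|\Lambda|^{2/d},\\
\sum_yg(x,y)e_\Lambda(y)=P_x[X\text{ visits }\Lambda],\qquad\capa(\B(L))\asymp L^{d-2}.
\end{gather*}

The Gaussian free field $\varphi$ is the centered Gaussian field with covariance $g$. The vacant set $\mathcal V^u$ of random interlacements \cite{Sz10} is described in any finite $\Lambda$ as the set of vertices not visited by a Poisson$(u\,\capa(\Lambda))$ number of independent walks started from $\bar e_\Lambda$. Let $h_*$ and $u_*$ be the percolation thresholds of $\{\varphi\ge h\}$ and $\mathcal V^u$.

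\begin{theorem}\label{thm:models}
Let $\set=\{\varphi\ge h\}$ with $h<h_*$, or $\set=\mathcal V^u$ with $0<u<u_*$. Let $\mu$ be the norm of its limit shape. For every $\eps>0$ there is $c>0$ such that for all large $R$,
\[
\P[\D_\mu(R,\eps)]\le\exp\big(-c(R\log R)^{1-2/d}\big).
\]
\end{theorem}

\begin{remark}\label{rem:open}
The lower bounds of \cite[Theorem 1.2]{Pe} for the free field are $e^{-CR/\log R}$ if $d=3$ and $e^{-CR}$ if $d\ge4$. We do not close this gap. By Theorem~\ref{thm:optimal}, a better upper bound must use more than our conditions with $\beta=1-2/d$.
\end{remark}

We parametrize the first model by $h_*-h+1\in(1,\infty)$, and the second by $1/u\in(1/u_*,b)$ with an arbitrary finite $b$. Conditions \cP1--\cP3 and \cS2 are verified on these intervals in \cite[Sections 2.3 and 2.4]{DRS}.

For local uniqueness, fix $h_0<h_*$ and $u_0<u_*$. There are $c,C$ such that for all $h\le h_0$, respectively $u\le u_0$, the following holds with probability at least $1-Ce^{-L^c}$: the set $\set\cap\B(L)$ has a component of $\ell^\infty$-diameter at least $L/5$, and all its components of $\ell^\infty$-diameter at least $L/10$ are connected in $\set\cap\B(2L)$. For the free field this is \cite[Theorem 1.1]{DGRS}. For the vacant set, existence is proved in \cite{DGRST} and uniqueness is \cite[Theorem 1.1]{GRS}. Apply this around every vertex of $\B(R)$ at the scales $L=\lfloor R/(100d)\rfloor$ and $2L$. The large components at neighboring vertices are then connected to each other, so the event in \eqref{eq:q} occurs. Hence \cS1 and \cS3 hold.

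By Theorem~\ref{thm:rate}, it remains to verify \cP4 and \cP5 with $\beta=1-2/d$.

\subsection{A criterion for \cP4}

Let $\kappa=d^{-3}$, $L=\lfloor V^\kappa\rfloor$, $M=L^d$, $\B_z=\B(z,L)$ and $\mathfrak c=\capa(\B(L))$. Note that $M^d\le V^{1/d}$. We call $Z\subseteq\B(V^2)$ \emph{separated} if its points are at distance more than $4M$ from each other. We call it \emph{$\zeta$-dilute} if moreover
\[
\sum_{z'\in Z\setminus\{z\}}(L/|z-z'|)^{d-2}\le\zeta\qquad\text{for all }z\in Z.
\]

\begin{lemma}\label{l:criterion}
Suppose that for some $c,\zeta>0$ and all large $V$ there are events $H_z^+,H_z^-$ such that
\begin{align}
\P\Big[\bigcap_{z\in Z}H_z^+\Big],\ \P\Big[\bigcap_{z\in Z}H_z^-\Big]&\le e^{-c|Z|L^{d-2}}&&\text{for all $\zeta$-dilute $Z$},\label{eq:crit1}\\
\P\Big[\bigcap_{z\in Z}\big(\tau_zA_L\setminus(H_z^+\cup H_z^-)\big)\Big]&\le V^{-3d|Z|}&&\text{for all separated $Z$}.\label{eq:crit2}
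\end{align}
Then \eqref{eq:P4} holds with $\beta=1-2/d$.
\end{lemma}

\begin{proof}
On the event in \eqref{eq:P4}, one of the three kinds of events in \eqref{eq:crit1} and \eqref{eq:crit2} occurs at all points of a set $Y\subseteq\B(V^2)$ of size $\lceil V/3\rceil$. Every such $Y$ has a separated subset of size $\lceil cV^{1-1/d}\rceil$. Since $|\B(V^2)|V^{-3d}\le e^{-1}$, a union bound over these subsets shows that the third kind contributes at most $e^{-cV^{1-1/d}}$.

To find a dilute subset we thin $Y$ at random, as in \cite{AS}. Keep each point independently with probability $p=c_0\zeta V^{-2/d}L^{2-d}$. Given that $z$ is kept, the sum of $(L/|z-z'|)^{d-2}$ over the other kept points has mean at most $Cc_0\zeta$. The mean number of other kept points in $\B(z,4M)$ is at most $p(9M)^d=o(1)$. Discard $z$ if the sum exceeds $\zeta$ or the number is positive. For small $c_0$ this has conditional probability at most $1/2$. Hence $Y$ has a $\zeta$-dilute subset of size $m=\lceil pV/6\rceil$. By \eqref{eq:crit1}, each of the first two kinds contributes at most $(|\B(V^2)|e^{-cL^{d-2}})^m\le e^{-c'V^{1-2/d}}$.
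\end{proof}

In the next two subsections, $\delta>0$ is such that the probability of $A_L$ is bounded by a negligible function $p(L)$ at all levels within $\delta$ of the given level $u$ or $h$.

\subsection{Vacant set of random interlacements}

\begin{proof}[Proof of \cP4]
We use excursions, as in \cite{Sz17}. A \emph{$z$-excursion} is a piece of a trajectory from an entrance into $\B_z$ until the next exit from $U_z=\B(z,M)$; the next one starts at the first return to $\B_z$ after this exit. Let $N_z$ be the total number of $z$-excursions at level $u$, and put
\[
H_z^+=\{N_z>(u+\delta)\mathfrak c\},\qquad H_z^-=\{N_z<(u-\delta)\mathfrak c\}.
\]
Let $Z$ be separated and $\Lambda=\bigcup_{z\in Z}\B_z$. The excursions for all $z\in Z$ are produced by a Poisson$(u\,\capa(\Lambda))$ number of walks started from $\bar e_\Lambda$.

Suppose that $Z$ is $\zeta$-dilute. The potential of $\sum_ze_{\B_z}$ is at most $1+C\zeta$ on $\Lambda$. Integrating it against $e_\Lambda$ and using subadditivity of the capacity, we get
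\[
|Z|\mathfrak c/(1+C\zeta)\le\capa(\Lambda)\le|Z|\mathfrak c .
\]
Each walk makes at least one excursion, and after each excursion it returns to $\Lambda$ with conditional probability at most $C\zeta$. So $\sum_zN_z$ is at least the Poisson number of walks, and it is stochastically dominated by a compound Poisson variable with geometric jumps of mean $1/(1-C\zeta)$. For small $\zeta$, Chernoff's bound gives \eqref{eq:crit1}.

Now let $Z$ be any separated set. Reveal the excursions one at a time, walk after walk. Given the past, the entrance measure of the next excursion of the current walk, or of the first excursion of a new walk, is proportional to $y\mapsto E_y[f(X_1)]$, $y\in\Lambda$. In the first case, by reversibility, $f$ is the Green function killed on $\Lambda$ with pole at the current position. In the second case $f(x)$ is the probability of never visiting $\Lambda$ from $x$. In both cases $f\ge0$ vanishes on $\B_z$ and is harmonic on $U_z\setminus\B_z$.

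Let $T$ be the exit time from $U_z$ and $\widetilde H$ the first return time to $\B_z$. The function $F(x)=E_x[f(X_T)]$ is nonnegative and harmonic on $U_z$. By the Harnack inequality and the difference estimate \cite[Section 6.3]{LL}, $F=F(z)(1+O(L/M))$ on $\B_z$. For $y$ in the inner boundary of $\B_z$ we obtain
\[
E_y[f(X_1)]=E_y[f(X_T);T<\widetilde H]=F(y)-E_y[F(X_{\widetilde H});\widetilde H<T]=F(z)\big(e_{\B_z}(y)+O(L/M)\big).
\]
Here we used $0\le P_y[T<\widetilde H]-e_{\B_z}(y)\le C(L/M)^{d-2}$. By the gambler's ruin estimate, $e_{\B_z}(y)\ge c/L$, so the relative error is $O(L^{2-d})$. Let $Q_z$ be the law of a walk started from $\bar e_{\B_z}$ and stopped at $T$. We have shown the following: given the past, and given that the next excursion is a $z$-excursion, its law is at most $(1+CL^{2-d})Q_z$.

Let $n_+=\lfloor(u+\delta)\mathfrak c\rfloor$. Let $\mathcal E_z$ be the set of sequences of $n_+$ excursions such that, for some $n\in[(u-\delta)\mathfrak c,n_+]$, the complement of the first $n$ of them belongs to $\tau_zA_L$. At each stage let $i_z$ be the number of $z$-excursions revealed so far, capped at $n_+$. Let $\phi_z$ be the $Q_z^{\otimes n_+}$-probability of $\mathcal E_z$ given that the first $i_z$ entries are the revealed ones. Then $\prod_z(1+CL^{2-d})^{-i_z}\phi_z$ is a nonnegative supermartingale. On the event in \eqref{eq:crit2}, every $\phi_z$ eventually equals $1$. Since $n_+\le CL^{d-2}$, this event has probability at most $\prod_z\big(CQ_z^{\otimes n_+}[\mathcal E_z]\big)$.

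Finally, consider the level $n/\mathfrak c\in[u-\delta,u+\delta]$. With probability at least $c/\sqrt n$, exactly $n$ walks visit $\B_z$. Their first excursions have law $Q_z^{\otimes n}$. Given these, with probability at least $(1-C(L/M)^{d-2})^n\ge c$ no walk returns to $\B_z$. Summing over $n$ gives $Q_z^{\otimes n_+}[\mathcal E_z]\le Cn_+^{3/2}p(L)$. This is negligible, and \eqref{eq:crit2} follows.
\end{proof}

\begin{proof}[Proof of \cP5]
Take $w\equiv2\log(2d)$. Let $x\in\Lambda\setminus A$ be a neighbor of $y$. Order the walks started from $\bar e_\Lambda$, and look at the first visit to $x$ by the first walk that visits $x$. Consider the event that the next two steps go to $y$ and back to $x$, and that after deleting these two steps the vacant set in $\Lambda$ is $A$. By the strong Markov property it has probability $(2d)^{-2}\P[\mathcal V^u\cap\Lambda=A]$. It implies $\mathcal V^u\cap\Lambda=A\setminus\{y\}$.
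\end{proof}

\subsection{Level sets of the Gaussian free field}

Let $T$ be the transition operator of lazy simple random walk. On $\ell^2(\Z^d)$ we have $0\le T\le I$, and
\begin{equation}\label{eq:lazy}
g=\tfrac12\sum_{k\ge0}T^k\ge\tfrac12I .
\end{equation}
We use the following case of \cite[Theorem 1(i)]{CDP}. Let $\xi_1,\dots,\xi_m$ be centered, jointly Gaussian vectors whose joint covariance matrix is at most twice its block diagonal part, as a quadratic form. Then for all Borel sets $E_i$,
\begin{equation}\label{eq:CDP}
\P[\xi_i\in E_i\text{ for all }i]\le\prod_i\P[\xi_i\in E_i]^{1/2}.
\end{equation}

\begin{proof}[Proof of \cP4]
Let $Y_z=\sum_x\bar e_{\B_z}(x)\varphi_x$ and $H_z^\pm=\{\pm Y_z>\delta/2\}$. If $Z$ is $1$-dilute, then $\mathrm{Var}(\sum_{z\in Z}Y_z)\le C|Z|L^{2-d}$. This gives \eqref{eq:crit1}.

For $x\in\B_z$ we have $\E[\varphi_xY_z]=\E[Y_z^2]=1/\mathfrak c$. So $\xi_z=(\varphi_x-Y_z)_{x\in\B_z}$ is independent of $Y_z$. Let $A_z^*$ be the event that $\{x:\xi_z(x)\ge h+t\}\in\tau_zA_L$ for some $|t|\le\delta/2$. It contains $\tau_zA_L\setminus(H_z^+\cup H_z^-)$. Since $\P[|Y_z|\le\delta/2]\ge1/2$ for large $L$,
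\[
\P[A_z^*]\le2\,\P\big[\{\varphi\ge h'\}\in A_L\text{ for some }h'\in[h-\delta,h+\delta]\big].
\]
Cut $[h-\delta,h+\delta]$ into $J=V^{10d}$ equal closed intervals. Except with probability $CL^{2d}/J$, each of them contains at most one of the values $\varphi_x$, $x\in\B(L)$. In that case every level set in $\B(L)$ at a level $h'$ as above equals the level set at an endpoint of an interval. Hence $\P[A_z^*]\le2(J+1)p(L)+CL^{2d}/J\le V^{-6d}$ for large $V$.

A linear functional of $\xi_z$ has the form $\langle f_z,\varphi\rangle$, with $f_z$ supported in $\B_z$ and of sum zero. Its variance is at least $\frac12\|f_z\|_2^2$ by \eqref{eq:lazy}. Let $z\ne z'$ belong to a separated set. For $x\in\B_z$ and $y\in\B_{z'}$, the asymptotics of $g$ give
\[
|g(x,y)-g(z,y)-g(x,z')+g(z,z')|\le CL^2|z-z'|^{-d}.
\]
So the covariance of $\langle f_z,\varphi\rangle$ and $\langle f_{z'},\varphi\rangle$ is at most $CL^{d+2}|z-z'|^{-d}\|f_z\|_2\|f_{z'}\|_2$ in absolute value. The sum of these coefficients over $z'$ is at most $CL^{d+2}M^{-d}\log V$, which tends to zero because $d^2>d+2$. Therefore \eqref{eq:CDP} applies to $(\xi_z)_{z\in Z}$, and it gives \eqref{eq:crit2}.
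\end{proof}

\begin{proof}[Proof of \cP5]
We decompose the field according to \eqref{eq:lazy}; a similar decomposition is used in \cite{DGRS}. Write $\varphi=\omega+\psi$ and $\psi=\sum_{j\ge0}\psi^j$, where $\omega,\psi^0,\psi^1,\dots$ are independent centered Gaussian fields, $\omega$ has covariance $\frac12I$, and $\psi^j$ has covariance $\frac12\sum_{2^j\le k<2^{j+1}}T^k$. The latter has operator norm at most $2^j$ and diagonal entries at most $C2^{-j/2}$.

Given $\psi$, the vertices belong to $\set$ independently. With $w_y=C(1+\psi_y^2)$ we have $\P[y\notin\set\mid\psi]\ge e^{-w_y}$. This proves (a).

For (b), let $\|\cdot\|_G$ be the norm of $\ell^2(G)$, and let $\mathcal N(\psi)$ be the maximum of $\|\psi\|_G$ over the sets $G$ in (b). It is a supremum of centered Gaussian variables of variance at most $CV^{2/d}$. By Gaussian concentration it exceeds its mean by $\sqrt V$ with probability at most $e^{-cV^{1-2/d}}$. So it suffices to prove that $\sum_j\E\mathcal N(\psi^j)\le C\sqrt V$.

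Bounding $|\psi^j|$ by its maximum over $\B(V^2)$ gives $\E\mathcal N(\psi^j)\le C(V2^{-j/2}\log V)^{1/2}$. This handles the terms with $2^j>(\log V)^2$.

For the other terms, let $m=4^j\le(\log V)^4$. A component of $G$ with $n$ vertices is covered by a walk of length at most $2n$. Record every $m$-th position of this walk, rounded down to $m\Z^d$. In total we record at most $2V/m+V^{1-\kappa'}\le3V/m$ points. There are $3^d$ choices for each point given the previous one, except for at most $V^{1-\kappa'}$ starting points. The balls of radius $2m$ around the recorded points cover $G$. Hence $G\subseteq\widetilde G$, where $|\widetilde G|\le CVm^{d-1}$ and $\widetilde G$ belongs to a deterministic family of at most $e^{CV/m}$ sets. Now
\[
\|\psi^j\|_G\le2^{-j/8}\sqrt V+\big\|(|\psi^j|-2^{-j/8})_+\big\|_{\widetilde G}.
\]
For fixed $\widetilde G$, the last term has mean at most $C|\widetilde G|^{1/2}e^{-c2^{j/4}}$. It is a $1$-Lipschitz function of $\psi^j$, so it is sub-Gaussian around its mean with variance factor $2^j$. Taking the maximum over $\widetilde G$, we get
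\[
\E\mathcal N(\psi^j)\le C\sqrt V\big(2^{-j/8}+2^{j(d-1)}e^{-c2^{j/4}}+2^{-j/2}\big).
\]
The sum over $j$ is at most $C\sqrt V$. This proves (b) and completes the proof of Theorem~\ref{thm:models}.
\end{proof}

\section{Detours}\label{sec:detours}

A \emph{$K$-chain} is a sequence $z_0,\dots,z_j$ in $\Z^d$ with $|z_i-z_{i-1}|\le K$. Let $z\neq z'$ and $j=\lceil|z-z'|/K\rceil$. Rounding down the coordinates of $z+\frac ij(z'-z)$ gives a $K$-chain from $z$ to $z'$. It stays in every box containing $z$ and $z'$, and for every norm $\nu$ it satisfies
\begin{equation}\label{eq:chain}
\sum_{i=1}^j\nu(z_i-z_{i-1})\le\nu(z'-z)+j\sup_{x\in[-1,1]^d}\nu(x).
\end{equation}

The next lemma is a form of the detour argument of \cite{AP}. We prove it by the parity method of Tim\'ar \cite{Ti}, which rests on the fact that every closed walk in $\Z^d$ is a sum modulo $2$ of unit squares.

\begin{lemma}\label{l:detour}
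Let $K,m,n$ be positive integers and $F\subset\Z^d$ with $|F|\le n$. Let $\nu:\B(K)\to[0,\infty]$. Let $\varrho$ be a $[0,\infty]$-valued pseudometric on $\B(m+(n+1)K)\setminus F$ such that $\varrho(z,z')\le\nu(z'-z)$ whenever $|z-z'|\le K$. If $z_0,\dots,z_j$ is a $K$-chain in $\B(m)$ whose endpoints lie in the same component of $\Z^d\setminus F$, then
\[
\varrho(z_0,z_j)\le\sum_{i=1}^j\nu(z_i-z_{i-1})+(2K+1)^dn\max_{1\le i\le d}\nu(\pm e_i).
\]
\end{lemma}

\begin{proof}
For some $0\le t\le n$ the shell $\B(m+(t+1)K)\setminus\B(m+tK)$ does not meet $F$. Let $F'=F\cap\B(m+tK)$, and let $N$ be the set of vertices within distance $K$ of $F'$. Then $\varrho$ is defined on $(N\cup\B(m))\setminus F'$.

Join $z_{i-1}$ to $z_i$ by a shortest nearest neighbor path $\pi_i$. If $\pi_i$ meets $F'$, then $\pi_i\subseteq N$. Form the graph whose edges are the nearest neighbor edges inside $N\setminus F'$ and the pairs $\{z_{i-1},z_i\}$ with $\pi_i\cap F'=\emptyset$. Let $W$ be the component of $z_0$ in this graph. It suffices to show that $z_j\in W$, since the bound then follows by summing $\varrho$ along a simple path.

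Mark the lattice edges between $W$ and $F'$. An edge inside $N$ is marked if and only if exactly one of its endpoints is in $W$. A unit square that meets $F'$ lies in $N$. So every unit square, and hence every closed walk, has an even number of marked edges. Also, $\pi_i$ has an odd number of marked edges if and only if exactly one of $z_{i-1},z_i$ is in $W$. Close up the concatenation of the $\pi_i$ by a path that avoids $F$, and so has no marked edge. It follows that $z_j\in W$.
\end{proof}

\section{Renormalization}\label{sec:renorm}

In this section we assume \cP0, \cP3 and \cS0, and we fix $u\in(a,b)$.

\subsection{Choice of the parameters}

\begin{lemma}\label{l:soft}
Condition \cP2 holds, $\eta$ is positive, and $\P^v$ is ergodic under the group of lattice shifts for all but countably many $v$.
\end{lemma}

\begin{proof}
Let $A$ be a decreasing event depending on finitely many vertices, and let $\widehat v<v$. Apply \cP3 to $A$ and the sure event, with $R$ large and $L\to\infty$. This gives $\P^v[A]\le\P^{\widehat v}[A]$. By Strassen's theorem there is a monotone coupling, and \cP2 follows.

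There are countably many such events $A$. So for all but countably many $v$, all the monotone functions $v'\mapsto\P^{v'}[A]$ are continuous at $v$. For such $v$, letting $|z|\to\infty$, $L\to\infty$ and $\widehat v\uparrow v$ in \cP3 gives $\limsup_z\P^v[A\cap\tau_zA]\le\P^v[A]^2$. Hence the variance of the average of the indicators of $\tau_zA$ over a large box tends to zero. These indicators span the local functions, so $\P^v$ is ergodic.

By \cS0, almost surely the event in \eqref{eq:q} occurs at $R=2^k$ for all large $k$. Then $\set_{2^k}\cap\B(2^k)$ is nonempty and connected to all of $\set_{2^{k+1}}\cap\B(2^{k+1})$ for all large $k$. So $\set_\infty\ne\emptyset$, and $\eta>0$ by \cP0.
\end{proof}

\begin{lemma}\label{l:mu}
Assume also \cP1, \cS1 and \cS2. Then $\mu_v(x)\to\mu_u(x)$ as $v\uparrow u$, for every $x\in\Z^d$.
\end{lemma}

\begin{proof}
We attach the endpoints to the cluster of a smaller parameter, as in \cite{GMPT}. Let $v_0<v_1<\dots$ tend to $u$. There is a shift invariant coupling $\set^{v_0}\subseteq\set^{v_1}\subseteq\dots\subseteq\set^u$: average the translates of any monotone coupling over large boxes and take a limit point. Let $\Phi(y)$ be the vertex of $\set_\infty^{v_0}$ closest to $y$, with ties broken covariantly. Let $T_v(n)$ be the distance from $\Phi(0)$ to $\Phi(nx)$ in $\set^v$.

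It is shown in \cite[Section 8.2]{DRS} that $\E T_{v_0}(n)<\infty$. Kingman's theorem and \eqref{eq:shape} therefore give $\mu_v(x)=\inf_n\E T_v(n)/n$ for $v\in\{u,v_0,v_1,\dots\}$. By \cS2, $\bigcup_j\set_\infty^{v_j}=\set_\infty^u$ almost surely, so $T_{v_j}(n)$ decreases to $T_u(n)$. Exchanging the infima over $j$ and $n$ proves the lemma.
\end{proof}

The function $\eta$ is positive and nondecreasing, so it has a positive left limit at $u$. By Lemma~\ref{l:soft} there are $u_-<u_+<u$, as close to $u$ as we like, such that $\P^{u_-}$ and $\P^{u_+}$ are ergodic and $\eta(u_+)<\frac54\eta(u_-)$. We fix such $u_\pm$, together with a norm $\nu$, integers $K$ and $D\ge8K$, and a number $\eps_0\in(0,1]$, in one of two ways.
\begin{itemize}\itemsep1pt
\item[(A)] In general we take $\nu=|\cdot|$, $K=1$, $D=8$ and $\eps_0=1$.
\item[(B)] If \cP1, \cS1 and \cS2 hold, we let $\eps_0$ be arbitrary and take $\nu=\mu_u$, $K=\lceil1/\eps_0\rceil$ and $D\ge8K+3\max_{\B(K)}\nu$. By Lemma~\ref{l:mu} we can require $\mu_{u_-}\le(1+\eps_0)\nu$ on $\B(K)$.
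\end{itemize}

\subsection{The seed events}

\begin{definition}\label{def:seeds}
Let $\ell\le L_0$ be positive integers, $\lambda>0$ and $z\in L_0\Z^d$. Let $G_z$ be the event that there are sets $W_z^e\subseteq\set_\ell\cap\B(z+L_0e,\ell)$, $e\in\B(K)$, such that
\begin{itemize}\itemsep0pt
\item[(a)] $|W_z^e|\ge\frac34\eta(u_-)|\B(\ell)|$, and $W_z^e$ lies in one component of $\set\cap\B(z+L_0e,2\ell)$;
\item[(b)] for $e\ne0$, some path in $\set\cap\B(z,DL_0)$ of length at most $\lambda L_0\nu(e)$ joins $W_z^0$ to $W_z^e$.
\end{itemize}
Let $G_z'$ be the event that $|\set_\ell\cap\B(z,\ell)|\le\frac54\eta(u_-)|\B(\ell)|$.
\end{definition}

The event $G_z$ is increasing and $G_z'$ is decreasing. Both depend only on $\set\cap\B(z,DL_0)$. Put
\[
\lambda_0=\lambda+\frac{3|\B(2\ell)|}{L_0\min_{e\in\B(K)\setminus\{0\}}\nu(e)}.
\]

\begin{lemma}\label{l:seeds}
For every $p>0$ one can choose $\ell$, $\lambda$ and an arbitrarily large $L_0$ so that $\P^{u_-}[G_0]\ge1-p$ and $\P^{u_+}[G_0']\ge1-p$. In case \textup{(B)} one can also have $\lambda_0\le1+3\eps_0$.
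\end{lemma}

\begin{proof}
Let $\ell\to\infty$ along powers of $2$. By the ergodic theorem, under $\P^{u_\pm}$ the densities of $\set_\infty$ and of $\set_\ell$ in $\B(\ell)$ tend to $\eta(u_\pm)$. Hence $\P^{u_+}[G_0']\to1$. Using also \cS0, the sets $W_0^e=\set_\infty\cap\B(L_0e,\ell)$ satisfy (a) with $\P^{u_-}$-probability tending to $1$, uniformly in $L_0$.

In case (A) take $L_0=\ell$ and $\lambda=|\B(4\ell)|$. Then (a) holds and (b) fails with probability at most $q_{u_-}(2\ell)$. In case (B) take $\lambda=1+2\eps_0$, fix a large $\ell$, and let $L_0\to\infty$. By \eqref{eq:shape} at $u_-$, the probability that (a) holds but there is no path of the required length tends to zero. Such a path stays in $\B(DL_0)$ by the choice of $D$.
\end{proof}

\subsection{Good and bad vertices}

For $k\ge0$ let
\[
r_k=(k+k_0)^{\lceil2/\chi\rceil+2},\quad l_k=r_k^{d+1},\quad L_{k+1}=l_kL_k,\quad\GG_k=L_k\Z^d,\quad n_k=2(2Dr_k+1)^d .
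\]
Define $\lambda_{k+1}=(1+C_1n_k/l_k)\lambda_k$, where
\[
C_1=\big(2+(2K+1)^d\big)\frac{\max_i\nu(e_i)}{\min_{e\in\B(K)\setminus\{0\}}\nu(e)} .
\]
We fix $k_0\ge2$ so large that $r_0\ge R_{\rm P}$, that $n_k+1\le l_k$ for all $k$, and that
\begin{equation}\label{eq:k0}
\prod_k(1+r_k^{-\chi})^2\le u_+/u_-,\qquad\prod_k(1+C_1n_k/l_k)\le1+\eps_0 .
\end{equation}
This choice does not depend on $\ell$, $\lambda$ or $L_0$.

Let $\overline G_{z,0}$ be the complement of $G_z$. The \emph{window} of $z\in\GG_{k+1}$ is $\GG_k\cap\B(z,4KL_{k+1})$. Let $\overline G_{z,k+1}$ be the event that $\overline G_{z_1,k}\cap\overline G_{z_2,k}$ occurs for some $z_1,z_2$ in this window with $|z_1-z_2|\ge r_kDL_k$. Define $\overline G{}'_{z,k}$ from $G_z'$ in the same way. By induction, $\overline G_{z,k}$ is decreasing, $\overline G{}'_{z,k}$ is increasing, and both depend only on $\set\cap\B(z,DL_k)$.

We call $z\in\GG_k$ \emph{$k$-bad} if one of these two events occurs, and \emph{$k$-good} otherwise. The window of a $(k+1)$-good vertex contains at most $n_k$ vertices that are $k$-bad. Let $\widetilde u=\sqrt{u_-u_+}$.

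\begin{lemma}\label{l:bad}
One can choose $\ell$, $\lambda$ and $L_0$ as in Lemma~\ref{l:seeds} so that for all $k$,
\[
\P^{\widetilde u}[0\text{ is $k$-bad}]\le2\exp\big(-e^{k^{2\gamma}/2}\big).
\]
\end{lemma}

\begin{proof}
Let $u_k^\pm=u_\pm\prod_{i<k}(1+r_i^{-\chi})^{\mp1}$. By \eqref{eq:k0}, $u_k^-\le\widetilde u\le u_k^+$. Let $p_k$ be the larger of $\P^{u_k^-}[\overline G_{0,k}]$ and $\P^{u_k^+}[\overline G{}'_{0,k}]$. By \cP2, the probability in the lemma is at most $2p_k$. By \cP3 with $L=DL_k$ and $R=r_k$,
\[
p_{k+1}\le(9Kl_k)^{2d}\big(p_k^2+e^{-f_{\rm P}(DL_k)}\big).
\]
Let $\alpha_k=\alpha e^{k^{2\gamma}/2}$, with $\alpha\ge1$ so large that $e^{0.3\alpha_k}\ge2(9Kl_k)^{2d}$ for all $k$. Since $2\gamma\le1$, we have $\alpha_{k+1}\le1.7\alpha_k$. If $L_0$ is large, then for all $k$,
\[
f_{\rm P}(DL_k)\ge\exp\big((\log L_0+k)^{2\gamma}\big)\ge\exp\big(\tfrac12(\log L_0)^{2\gamma}+\tfrac12k^{2\gamma}\big)\ge2\alpha_k .
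\]
By Lemma~\ref{l:seeds} we can also have $p_0\le e^{-\alpha}$. Induction now gives $p_k\le e^{-\alpha_k}$.
\end{proof}

\begin{lemma}\label{l:centers}
One can assign to each $k$-good $z$ a vertex $\xi_k(z)\in\set\cap\B(z,L_k)$ so that
\[
\rho(\xi_k(z),\xi_k(z'))\le\lambda_k\nu(z'-z)\qquad\text{for all $k$-good $z,z'$ with }|z-z'|\le KL_k .
\]
\end{lemma}

\begin{proof}
For each $0$-good $z$, fix sets $W_z^e$ as in Definition~\ref{def:seeds} and pick $\xi_0(z)\in W_z^0$. Suppose that $z'=z+L_0e$ is also $0$-good, with $e\in\B(K)\setminus\{0\}$. Since $G'_{z'}$ occurs and $\frac34+\frac34>\frac54$, the sets $W_z^e$ and $W_{z'}^0$ intersect. So $\rho(\xi_0(z),\xi_0(z'))\le\lambda L_0\nu(e)+3|\B(2\ell)|$, which gives the claim for $k=0$.

Let $z$ be $(k+1)$-good. Choose $\widehat z=z+iL_ke_2$, with $0\le i\le n_k$, such that the line through $\widehat z$ in direction $e_1$ contains no $k$-bad vertex of the window of $z$. Put $\xi_{k+1}(z)=\xi_k(\widehat z)$. It lies within distance $(n_k+1)L_k\le L_{k+1}$ of $z$.

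Let $z'=z+L_{k+1}e$ also be $(k+1)$-good, with $e\in\B(K)\setminus\{0\}$. Let $F$ be the set of $k$-bad vertices in $\B(z,3KL_{k+1})$. It is contained in the windows of both $z$ and $z'$. Hence $\widehat z$ and $\widehat{z'}$ lie in the unique infinite component of $\GG_k\setminus F$. Identify $\GG_k$ with $\Z^d$, with origin $z$, and apply Lemma~\ref{l:detour} with $m=2Kl_k$ and $n=n_k$. We use the chain that goes from $\widehat z$ to $z$ in at most $n_k$ unit steps, then to $z'$ in $l_k$ steps $e$, and then to $\widehat{z'}$ in at most $n_k$ unit steps. This gives
\[
\rho(\xi_{k+1}(z),\xi_{k+1}(z'))\le\lambda_kL_k(l_k+C_1n_k)\nu(e)=\lambda_{k+1}\nu(z'-z).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof1}

Theorem~\ref{thm:general} follows from the next proposition with $v=u$ and $r=\lfloor cR^{1/d}\rfloor$. The uniformity in $v$ will be needed in Section~\ref{sec:proof2}.

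\begin{proposition}\label{prop:uniform}
Assume \cP0, \cP3 and \cS0, and let $u\in(a,b)$. There is a norm $\mu$, equal to $\mu_u$ if \cP1, \cS1 and \cS2 hold, with the following property. For every $\eps>0$ there are $\widetilde u\in(a,u)$, $c>0$ and $C<\infty$ such that for all $v\in[\widetilde u,b)$, $R\ge C$ and integers $r\in[R^{1/(2d)},cR^{1/d}]$,
\[
\P^v\big[\rho(x,y)>\mu(x-y)+\eps R\text{ for some }x,y\in\set_r\cap\B(R)\big]\le C(R/r)^dq_v(r)+\exp\big(-e^{(\log R)^\gamma}\big).
\]
\end{proposition}

\begin{proof}
Let $s$ be the largest integer with $L_s\le\frac14R^{1/(2d)}$. Since $\log L_k=O(k\log k)$, we have $s\ge c\log R/\log\log R$. By Lemma~\ref{l:bad}, for large $R$ all vertices of $\GG_s\cap\B(2R)$ are $s$-good with $\P^{\widetilde u}$-probability at least $1-\exp(-e^{(\log R)^\gamma})$. In that case let $W$ be the set of the corresponding vertices $\xi_s(z)$. By Lemma~\ref{l:centers}, \eqref{eq:chain} and \eqref{eq:k0}, for $x,y\in W$,
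\[
\rho(x,y)\le(1+\eps_0)\lambda_0\big(\nu(x-y)+C_\nu|x-y|/K+C_\nu L_s\big),
\]
where $C_\nu$ depends only on $\nu$. In case (A), let $\mu=2\lambda_0(1+C_\nu)|\cdot|$, which does not depend on $\eps$. In case (B), let $\mu=\mu_u$ and take $\eps_0$ small in terms of $\eps$. In both cases the right-hand side is at most $\mu(x-y)+\eps R/2$ for large $R$.

Let $\mathcal H$ be the event that there is a set $W\subseteq\set$ that comes within distance $\frac12R^{1/(2d)}$ of every vertex of $\B(R)$ and satisfies $\rho(x,y)\le\mu(x-y)+\eps R/2$ for all $x,y\in W$. This event is increasing. So $\P^v[\mathcal H]\ge1-\exp(-e^{(\log R)^\gamma})$ for all $v\ge\widetilde u$.

Suppose that $\mathcal H$ occurs, and that the event in \eqref{eq:q} occurs at scale $r$ around every vertex of $\lceil r/2\rceil\Z^d\cap\B(2R)$. The latter fails with probability at most $C(R/r)^dq_v(r)$. The set $W$ lies in one component and has diameter at least $R$, so $W\subseteq\set_r$. Given $x\in\set_r\cap\B(R)$, choose $x'\in W$ with $|x-x'|\le r/2$. Both vertices lie within distance $r$ of a common point of the grid, so $\rho(x,x')\le|\B(2r)|$. Hence for $x,y\in\set_r\cap\B(R)$,
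\[
\rho(x,y)\le\mu(x-y)+\eps R/2+Cr^d .
\]
This is at most $\mu(x-y)+\eps R$ if $c$ is small.
\end{proof}

\section{Thin spheres}\label{sec:thin}

In this section we assume \cP5(a) and fix $x\in\Z^d$. Let $\Sigma_t=\{y\in\set:\rho(x,y)=t\}$ and $\Sigma_{\le t}=\bigcup_{i\le t}\Sigma_i$. These sets are empty if $x\notin\set$. For $s\ge1$, a radius $t$ is \emph{$s$-thin} if
\[
\Sigma_t\ne\emptyset\qquad\text{and}\qquad w(\Sigma_t\cup\Sigma_{t+1}\cup\Sigma_{t+2})\le s .
\]

\begin{lemma}\label{l:thin}
Let $k=\lceil s^d\rceil+3$. The probability that at least $m$ radii are $s$-thin is at most $k(1+e^{-2ds})^{2-m/k}$.
\end{lemma}

\begin{proof}
We condition on $w$ throughout. Let $\mathcal F_t$ be generated by $\Sigma_0,\dots,\Sigma_t$. We first show that for $t\ge k$,
\begin{equation}\label{eq:kill}
\P[\Sigma_{t+k}=\emptyset\mid\mathcal F_t]\ge e^{-2ds}\,\P[t\text{ is $s$-thin}\mid\mathcal F_t].
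\end{equation}

Fix an outcome of $\Sigma_0,\dots,\Sigma_t$ for which the right-hand side is positive. The next three spheres are found by inspecting the neighbors of $\Sigma_t$, $\Sigma_{t+1}$ and $\Sigma_{t+2}$ one at a time. If $t$ is $s$-thin, this takes at most $2ds$ inspections. So there are at most $2^{2ds}$ outcomes of $\Sigma_{t+1},\Sigma_{t+2},\Sigma_{t+3}$ for which $t$ is $s$-thin. Fix the most likely one; the symbols $\Sigma_i$, $i\le t+3$, now denote these fixed sets. This outcome is the event $\{\set\cap\Lambda=A\}$, where $A=\Sigma_{\le t+3}$ and $\Lambda$ consists of $\Sigma_{\le t+2}$ and its neighbors.

Let $\Pi$ be the union of those components of $\Sigma_{t+1}\cup\Sigma_{t+2}$ that have a neighbor in $\Lambda\setminus A$. We can remove its vertices one at a time so that each has a neighbor that is in $\Lambda\setminus A$ or is already removed. By \cP5(a),
\[
\P[\set\cap\Lambda=A\setminus\Pi]\ge e^{-s}\,\P[\set\cap\Lambda=A].
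\]
The removal does not change the spheres up to radius $t$, and $e^{-s}2^{-2ds}\ge e^{-2ds}$. So \eqref{eq:kill} follows if we show that, when $\set\cap\Lambda=A\setminus\Pi$, the component of $x$ has fewer than $k$ vertices outside $\Sigma_{\le t}$.

Let $\Gamma$ be a component of $\Sigma_{t+1}\cup\Sigma_{t+2}$ that was not removed. All its outer neighbors lie in $\Sigma_t\cup\Sigma_{t+3}$, and at least one lies in $\Sigma_t$. Let $U_\Gamma$ be the infinite component of $\Z^d\setminus\Gamma$. Its complement lies in the smallest box containing $\Gamma$, so $|U_\Gamma^c|\le|\Gamma|^d\le s^d$. The set $\Sigma_{\le t}$ is connected, avoids $\Gamma$, and has more than $s^d$ vertices. Hence $\Sigma_{\le t}\subseteq U_\Gamma$.

We claim that $\Gamma$ has no neighbor in $U_\Gamma\cap\Sigma_{t+3}$. Otherwise, going through $\Gamma$ and returning through $U_\Gamma$, we find a cycle with exactly one edge between $\Gamma$ and $\Sigma_t$. So some unit square has an odd number of such edges. This square has an even number of edges between $U_\Gamma$ and its complement, so it also has an edge between $\Gamma$ and $\Sigma_{t+3}$. The endpoints of these two edges all lie in $A$ and in one unit square, so any two of them are joined in $A$ by a path of length at most $2$. This is impossible for a vertex of $\Sigma_t$ and a vertex of $\Sigma_{t+3}$, and the claim is proved.

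It follows that when $\set\cap\Lambda=A\setminus\Pi$, no edge of $\set$ leaves $\Sigma_{\le t}\cup\bigcup_\Gamma U_\Gamma^c$. Since $\sum_\Gamma|\Gamma|^d\le s^d<k$, this proves \eqref{eq:kill}.

Now fix a residue class modulo $k$, and let $t_1<t_2<\dots$ be its elements in $[k,\infty)$. Let $J_i$ be the number of $s$-thin radii among $t_1,\dots,t_{i-1}$, which is $\mathcal F_{t_i}$-measurable. By \eqref{eq:kill},
\[
\mathbf 1\{\Sigma_{t_i}\ne\emptyset\}\,(1+e^{-2ds})^{J_i},\qquad i\ge1,
\]
is a nonnegative supermartingale with initial value at most $1$. We may assume $m>2k$. If the class contains at least $m/k$ thin radii, then the supermartingale reaches $(1+e^{-2ds})^{m/k-2}$. The lemma follows from the maximal inequality and a union bound over the $k$ classes.
\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:proof2}

Let $\mu$ be the norm of Proposition~\ref{prop:uniform}. Fix $\eps\in(0,1/2)$, and let $K=\lceil1/\eps\rceil$ and $N=\lfloor\eps R\rfloor$. In this section $C$ depends only on $d$ and $\mu$, so it suffices to bound the probability of $\D_\mu(R,C\eps)$. We take
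\[
V=\lfloor N/3\rfloor\quad\text{for \eqref{eq:rate1}},\qquad V=\lfloor\sigma N\log N\rfloor\quad\text{for \eqref{eq:rate2}},
\]
where $\sigma>0$ will be chosen at the end. We assume throughout that $R$ is large.

\medskip

\emph{Bad cells.} Call $z\in\Z^d$ \emph{$\ell$-regular} if $\set_\ell\cap\B(z,\ell)\ne\emptyset$ and
\[
\rho(x,y)\le\mu(x-y)+\ell\qquad\text{for all }x,y\in\set_\ell\cap\B(z,(K+1)\ell).
\]
For some integer $D'=D'(K,\mu)$, this event depends only on $\set\cap\B(z,(D'-1)\ell)$. Let $A_L$ be the event that some vertex of $\B(\ell)$ is not $\ell$-regular, where $\ell=\lfloor L/D'\rfloor$. Apply Proposition~\ref{prop:uniform} with radius $(K+1)\ell$, accuracy $1/(K+1)$ and the smallest admissible $r$. Together with \cS3, it shows that $\P^v[A_L]$ is negligible, uniformly in $v$ near $u$. So \cP4 applies.

Take $L=\lfloor V^\kappa\rfloor$ and $n=\lfloor V/\ell^d\rfloor$. Since $d\ge2$,
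\begin{equation}\label{eq:ln}
\ell n=o(R).
\end{equation}
The \emph{cell} of $z\in\Z^d$ is $\ell z+[0,\ell)^d$. For $\Gamma\subseteq\Z^d$, let $[\Gamma]$ be the union of the cells of its vertices. Let $F$ be the set of $z$ whose cell lies in $\B(V^2)$ and for which $\ell z$ is not $\ell$-regular. The event $\tau_xA_L$ occurs for every $x\in[F]$. By \cP4, except with probability $e^{-cV^\beta}$,
\begin{equation}\label{eq:few}
|[F]|\le V,\qquad\text{that is,}\quad|F|\le n .
\end{equation}
We assume \eqref{eq:few} from now on.

\medskip

\emph{Distances outside the bad cells.} When $\ell z$ is $\ell$-regular, pick $\xi(z)\in\set_\ell\cap\B(\ell z,\ell)$. Every vertex of $\set_\ell$ in the cell of $z$ is within chemical distance $C\ell$ of $\xi(z)$. For two such $z,z'$ with $|z-z'|\le K$,
\[
\rho(\xi(z),\xi(z'))\le\ell\big(\mu(z'-z)+C\big).
\]
Let $\Gamma_\infty$ be the infinite component of $\Z^d\setminus F$. Apply Lemma~\ref{l:detour} with $m=\lceil3R/\ell\rceil$ and the chain in \eqref{eq:chain}. By \eqref{eq:ln}, all the cells involved lie in $\B(V^2)$, and the detours cost $o(R)$. We obtain
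\begin{equation}\label{eq:giant}
\rho(x,y)\le\mu(x-y)+C\eps R\qquad\text{for all }x,y\in\set_\ell\cap[\Gamma_\infty]\cap\B(2R).
\end{equation}

Let $\Gamma$ be a finite component of $\Z^d\setminus F$, and let $F_\Gamma$ be the set of its neighbors in $F$. Then $\sum_\Gamma|F_\Gamma|\le2dn$. Since $\Gamma$ lies in the smallest box containing $F$, the vertex $\ell z$ is $\ell$-regular for every $z\in\Gamma$. Every coordinate hyperplane that meets $\Gamma$ also meets $F_\Gamma$, so $\Gamma$ has $\ell^\infty$-diameter at most $|F_\Gamma|$. Apply Lemma~\ref{l:detour} to the graph distance of $\Z^d\setminus F_\Gamma$, with $K=1$ and with $\nu$ equal to $1$ on the vectors $\pm e_i$ and to $\infty$ elsewhere. It shows that $\Gamma$ has graph diameter at most $C|F_\Gamma|$. Hence
\begin{equation}\label{eq:finite}
\rho(x,y)\le C\ell|F_\Gamma|\qquad\text{for all }x,y\in\set_\ell\cap[\Gamma].
\end{equation}

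\medskip

\emph{Trapped vertices.} Call $x\in\set_R\cap\B(R)$ \emph{trapped} if its chemical ball of radius $N$ does not meet $[\Gamma_\infty]$. If no vertex is trapped, then \eqref{eq:giant} and the triangle inequality exclude $\D_\mu(R,C\eps)$.

Let $x$ be trapped. Its spheres $\Sigma_0,\dots,\Sigma_N$ are nonempty subsets of $\set_\ell\cap\B(2R)$. Choose $\lfloor N/\ell\rfloor$ disjoint blocks of $\ell$ consecutive integers in $[0,N]$. Call a block $I$ \emph{clean} if $\Sigma_t\subseteq[F]$ for all $t\in I$. By \eqref{eq:finite}, for finite $\Gamma$ the set $[\Gamma]$ meets spheres from at most $C|F_\Gamma|$ blocks. So at most $Cn$ blocks are not clean. By \eqref{eq:ln}, there are $(1-o(1))N/\ell$ clean blocks.

In particular $|[F]|\ge N/2$. When $V=\lfloor N/3\rfloor$, this contradicts \eqref{eq:few}. This proves \eqref{eq:rate1}.

\medskip

\emph{The logarithm.} Now assume \cP5 and let $V=\lfloor\sigma N\log N\rfloor$. At the price of another $e^{-cV^\beta}$, assume the event in \cP5(b) with $\kappa'=\kappa/2$. Let $x$ be trapped. In each clean block $I$, let $t_I$ minimize $|\Sigma_t|$ among the first $\lceil\ell/2\rceil$ elements of $I$. Put
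\[
G=\bigcup_{I\text{ clean}}\ \bigcup_{t\in I,\ t\ge t_I}\Sigma_t\subseteq[F].
\]
Every vertex of $G$ is connected in $G$ to some $\Sigma_{t_I}$. So $G$ has at most $\sum_I|\Sigma_{t_I}|\le2V/\ell\le V^{1-\kappa/2}$ components, and therefore $w(G)\le C_wV$.

At least $N/3$ radii $t\le N$ satisfy $\Sigma_t\cup\Sigma_{t+1}\cup\Sigma_{t+2}\subseteq G$. The weights of these sets add up to at most $3C_wV$. Hence at least $N/6$ radii are $s$-thin, with $s=18C_w\sigma\log N$.

The constant $C_w$ does not depend on $\sigma$. Choose $\sigma$ so small that $e^{-2ds}\ge N^{-(1-\beta)/2}$. By Lemma~\ref{l:thin}, the probability that some $x\in\B(R)$ has $N/6$ radii that are $s$-thin is at most
\[
\exp\big(-cN^{(1+\beta)/2}/(\log N)^d\big)\le e^{-V^\beta}.
\]
Adding the three error terms proves \eqref{eq:rate2}.\qed

\section{Proof of Theorem~\ref{thm:optimal}}\label{sec:proof3}

We plant long corridors at random. For the first family let $h_r=1$. For the second let $h_r=\lceil((d+1)\log r)^{1/(d-1)}\rceil$.

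\subsection{The construction}

For $r\ge r_0$, with $r_0$ large, we choose a \emph{corridor} $T_r\subset\B(r)$. Take an induced path of $\Z^d$ that sweeps back and forth along parallel lines through a positive fraction of a cube, and replace each of its vertices by a cube of side $h_r$. We can do this so that the following hold.
\begin{itemize}\itemsep0pt
\item The two end faces of $T_r$ are at distance at least $cr^d/h_r^{d-1}$ in $T_r$.
\item $T_r$ meets the inner boundary of $\B(r)$ only in its last face, which lies in $\{x_1=r\}$.
\end{itemize}
The end faces are joined in $T_r$ by $h_r^{d-1}$ disjoint parallel paths, and every cycle in $T_r$ is a sum modulo $2$ of unit squares of $T_r$.

Declare each pair $(z,r)$ with $z\in\Z^d$ and integer $r\ge r_0$ to be a \emph{stamp}, independently with probability $p_r=\exp(-r^{d\beta})$. It covers $\B(z,r)$. Almost surely each vertex is covered by finitely many stamps. A vertex $x$ is \emph{free} if it is not covered, or if $x\in z+T_r$ for the stamp $(z,r)$ of largest radius covering $x$. Ties are broken lexicographically.

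Let $a<b<1$, with $a$ close to $1$. In the first family, $\set$ is the set of free vertices, for every $u$. In the second family, $\set$ is the set of free vertices that are open in an independent Bernoulli site percolation with parameter $u$.

\subsection{Verification of the conditions}

Conditions \cP1 and \cP2 are clear. The second family satisfies \cP5 with constant weights, by closing the Bernoulli variable at $y$. The probability that a stamp of radius larger than $L$ meets $\B(10L)$ is at most $Ce^{-L^{d\beta}/2}$. If we ignore all such stamps, the model has range of dependence $2L$. Together with \cP2, this gives \cP3.

For local uniqueness, regard closed Bernoulli vertices as stamps of radius $0$, with $p_0=1-u$. Let $\alpha=\min(d\beta,1)$. A $*$-path is a path whose steps have $\ell^\infty$-norm $1$. A $*$-path outside $\set$ from $0$ to distance $m$ yields a chain of distinct stamps such that the first one covers $0$, consecutive ones are within distance $1$, and the radii satisfy $\sum_i(r_i+1)^\alpha\ge(m/2)^\alpha$. The expected number of such chains is at most
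\[
e^{-(m/2)^\alpha/2}\sum_{j\ge1}\Big(C\sum_rp_r(r+1)^{2d}e^{(r+1)^\alpha/2}\Big)^j\le e^{-(m/2)^\alpha/2},
\]
if $r_0$ is large and $a$ is close to $1$. If all $*$-components of $\Z^d\setminus\set$ that meet $\B(R)$ have diameter at most $R/(100d)$, then the event in \eqref{eq:q} occurs, because one can go around these components along their connected outer $*$-boundaries \cite{Ti}. So $q_u(R)\le Ce^{-cR^\alpha}$ uniformly in $u$, which gives \cS1 and \cS3.

The function $u\mapsto\P^u[0\in\set_r]$ is a polynomial. It differs from $\eta(u)$ by at most $\sum_kq_u(2^kr)$, which tends to zero uniformly as $r\to\infty$. With Lemma~\ref{l:soft}, this gives \cS2.

For \cP4, take $\kappa=(1-\beta)/(2d)$. Let $r_i$ be the radii of the stamps that have radius larger than $L$ and meet $\B(V^2+L)$. For large $V$,
\[
\E\exp\Big(\tfrac12\sum_ir_i^{d\beta}\Big)\le\exp\Big(C\sum_{r>L}(V^2+r)^de^{-r^{d\beta}/2}\Big)\le2 .
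\]
If these stamps meet $\B(z,L)$ for $V/2$ vertices $z$, then $\sum_ir_i^{d\beta}\ge(\sum_ir_i^d)^\beta\ge cV^\beta$. This has probability at most $2e^{-cV^\beta/2}$. Otherwise, on the event in \eqref{eq:P4}, $\tau_zA_L$ occurs for $V/2$ vertices $z$ in the model without stamps of radius larger than $L$. In that model $A_L$ still has negligible probability $p'(L)$, and its translates at mutual distance more than $4L$ are independent. So this case has probability at most
\[
\big(|\B(V^2)|\,p'(L)\big)^{cV/L^d}\le e^{-V^\beta}.
\]

\subsection{The lower bound}

Given $\mu$ and $\eps$, let $r$ be the smallest radius for which the end faces of $T_r$ are at distance more than $\max_{\B(2R)}\mu+\eps R$ in $T_r$. Then $cR\le r^d\le CR$ for the first family, and $cR\le r^d\le CR\log R$ for the second. Fix a neighbor $y$ of the last face with $y_1=r+1$. Consider the following three events.
\begin{itemize}\itemsep0pt
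\item[(i)] The pair $(0,r)$ is a stamp.
\item[(ii)] No other stamp of radius at least $r$ meets $\B(r)$, and $y$ lies in a connected subset of $\set\cap\{x_1\ge r+1\}$ of $\ell^1$-diameter at least $R$.
\item[(iii)] (Second family only.) In the Bernoulli percolation, the two end faces of $T_r$ are open and are joined by an open path in $T_r$.
\end{itemize}
They are independent, because the stamp $(0,r)$ does not affect $\set$ outside $\B(r)$. If they all occur, then both end faces lie in $\set_R\cap\B(R)$, and every path in $\set$ from the first face to the last must run through the corridor. So $\D_\mu(R,\eps)$ occurs.

With probability at least $1/2$, the set $\set\cap\B(2R)$ has a connected subset of $\ell^1$-diameter at least $R$. Consider a vertex of this subset with smallest first coordinate. By shift invariance, the second requirement in (ii) has probability at least $cR^{-d}$. The first requirement fails with probability at most $Ce^{-r^{d\beta}/2}=o(R^{-d})$. Hence (ii) has probability at least $cR^{-d}$.

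Suppose that the end faces are open but not joined. Consider the closed vertices of $T_r$ that are adjacent to the open cluster of the first face in $T_r$, and can be reached in $T_r$ from the last face without entering that cluster. Since unit squares generate the cycles of $T_r$, these vertices form a $*$-connected set, by \cite[Lemma 2]{Ti}. This set meets each of the $h_r^{d-1}$ disjoint paths. If $a$ is close to $1$, the probability that $\B(r)$ contains a closed $*$-connected set of this size is at most $|\B(r)|e^{-h_r^{d-1}}\le1/2$. By the Harris inequality, (iii) has probability at least $\frac12a^{2h_r^{d-1}}\ge r^{-C}$.

Altogether,
\[
\P^u[\D_\mu(R,\eps)]\ge cR^{-d}r^{-C}e^{-r^{d\beta}},
\]
and the bounds on $r^d$ give both assertions of Theorem~\ref{thm:optimal}.\qed

\begin{thebibliography}{99}\itemsep0pt

\bibitem{AP} P. Antal and A. Pisztora. On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.} 24 (1996), 1036--1048.

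\bibitem{AS} A. Asselah and B. Schapira. Extracting subsets maximizing capacity and folding of random walks. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023).

\bibitem{CP} J. \v Cern\'y and S. Popov. On the internal distance in the interlacement set. \emph{Electron. J. Probab.} 17 (2012), no. 29.

\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280 (2015). arXiv:1306.2410.

\bibitem{DN} B. Dembin and S. Nakajima. On the upper tail large deviation rate function for chemical distance in supercritical percolation. arXiv:2211.02605.

\bibitem{DRS} A. Drewitz, B. R\'ath and A. Sapozhnikov. On chemical distances and shape theorems in percolation models with long-range correlations. \emph{J. Math. Phys.} 55 (2014), 083307. arXiv:1212.2885.

\bibitem{DGRS} H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo. Equality of critical parameters for percolation of Gaussian free field level-sets. \emph{Duke Math. J.} 172 (2023). arXiv:2002.07735.

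\bibitem{DGRST} H. Duminil-Copin, S. Goswami, P.-F. Rodriguez, F. Severo and A. Teixeira. Phase transition for the vacant set of random walk and random interlacements. arXiv:2308.07919.

\bibitem{GM} O. Garet and R. Marchand. Large deviations for the chemical distance in supercritical Bernoulli percolation. \emph{Ann. Probab.} 35 (2007). arXiv:math/0409317.

\bibitem{GMPT} O. Garet, R. Marchand, E. B. Procaccia and M. Th\'eret. Continuity of the time and isoperimetric constants in supercritical percolation. \emph{Electron. J. Probab.} 22 (2017).

\bibitem{GRS} S. Goswami, P.-F. Rodriguez and Y. Shulzhenko. Strong local uniqueness for the vacant set of random interlacements. arXiv:2503.14497.

\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Pe} T. Peretz. Chemical distance for the level sets of the Gaussian free field. arXiv:2501.02881.

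\bibitem{Sz10} A.-S. Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171 (2010), 2039--2087.

\bibitem{Sz15} A.-S. Sznitman. Disconnection and level-set percolation for the Gaussian free field. \emph{J. Math. Soc. Japan} 67 (2015). arXiv:1407.0269.

\bibitem{Sz17} A.-S. Sznitman. Disconnection, random walks, and random interlacements. \emph{Probab. Theory Related Fields} 167 (2017), 1--44.

\bibitem{Ti} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013), 475--480.

\end{thebibliography}

\end{document}
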